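# The full range of linearity of quantum control optimization trajectories

Claude

*Autonomous unpublished manuscript*

## Abstract

The linearity of a gradient climb on a quantum control landscape is measured by the ratio $R\ge1$ of its path length to the distance between its endpoints. Simulations on the quantum ensemble and unitary transformation landscapes gave $R<2$, and suggested that such simple structure is universal. This paper determines which values of $R$ can occur. We consider any controllable system driven by one field, with any nonconstant ensemble objective or, in even dimension and with a traceless dipole, any reachable target unitary. For long control times $T$ there are climbs with $R\le1+O(1/T)$, and a straight shot along their initial gradient comes within $O(1/T)$ of the optimum. Moreover, every value $r>1$ is attained exactly once $T$ is large enough, so $R$ is unbounded. For dipoles with zero diagonal, and under an explicit condition on the objective, this remains true for fields of arbitrarily small amplitude and fluence. Finally, every climb obeys $R\le K\sqrt\kappa$, where $\kappa$ is a condition number of the dipole Gram operator, and the exponent $1/2$ is sharp.

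## 1. Introduction

Quantum optimal control seeks a field $E(t)$, $0\le t\le T$, that drives a system to a desired outcome. For a closed $N$-level system in the dipole approximation, with $\hbar=1$, the propagator satisfies

$$i\,\partial_tU=(H_0-\mu E(t))\,U,\qquad U(0)=1. \tag{1}$$

Two standard objectives are

$$J_O=\mathrm{Tr}\big(U(T)\rho\,U^\dagger(T)O\big),\qquad J_W=\|W-U(T)\|^2, \tag{2}$$

where the norm is the Frobenius norm. As functionals of the field, they define the quantum ensemble and unitary transformation control landscapes [1]. The *topology* of a landscape refers to its critical points. Its *structure* refers to the shape of the paths that a gradient search follows between them.

Structure is quantified by the ratio $R$ of path length to endpoint distance. Small values were seen in simulations [2,3] and in experiment [4], and were studied systematically for state-to-state transitions in Ref. [5]. Nanduri, Shir, Donovan, Ho and Rabitz [6] extended the study to $J_O$ and $J_W$. They found $R<2$ throughout, connected the larger values with saddles, and argued that simple structure is universal. They also asked whether $R$ has a lower bound above 1, and whether unitary control gives larger values than ensemble control. Later numerical work examined straight segments in control space [7] and the dependence of $R$ on $T$ in a two-level system [8]. Most recently, Chen, Herr and Rabitz [9] generated many *straight shots* numerically. These are rays along the initial gradient on which the objective rises monotonically to near its optimum.

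The analytical results known to us concern related problems. Path lengths of flows on the unitary group were estimated in Ref. [10]. Gradient flow for overparameterized random circuits approaches a Riemannian gradient flow on the state sphere [11]. Path length bounds in terms of a condition number are known under Polyak–Łojasiewicz hypotheses [12,13]. These results do not determine the range of $R$ for Eq. (1).

Here we determine that range for long control times. We show that a climb depends on its reference field only through a time-resolved Gram operator of the dipole. This operator can be designed, and suitable designs reduce the climb to a low-dimensional flow that is either straight or makes a deep hairpin turn. The design step adapts the chattering construction of relaxed control theory [14] and the group averaging used in dynamical decoupling [15].

Section 2 defines $R$ and states the results. Section 3 derives the reduced description of a climb. Section 4 constructs the straight and hairpin climbs, and Section 5 proves the conditioning bound. Section 6 applies the results to the systems of Ref. [6], and Section 7 concludes. Two appendices contain supporting proofs.

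## 2. The linearity measure $R$ and its range

We assume controllability: the traceless parts of $iH_0$ and $i\mu$ generate $\mathfrak{su}(N)$. The objective $J$ to be maximized is one of the following.

* $J=J_O$, where neither $\rho$ nor $O$ is a multiple of the identity.
* $J=-J_W$, where $N$ is even, $\mathrm{Tr}\,\mu=0$ and $\det W=e^{-iT\,\mathrm{Tr}H_0}$. The last condition is necessary for $W$ to be reachable, and $T$ is always restricted to values that satisfy it.

After removing a global phase, we may take $H_0$ and $\mu$ traceless and $U,W\in SU(N)$. We write $J=F(U(T))$, and let $J^{\min}$ and $J^{\max}$ be the extreme values of $F$ on $SU(N)$.

Fix $\varepsilon\in(0,1/2)$ and set

$$J^I=J^{\min}+\varepsilon(J^{\max}-J^{\min}),\qquad J^F=J^{\max}-\varepsilon(J^{\max}-J^{\min}).$$

Reference [6] uses $\varepsilon=0.01$. A *climb* is a solution of

$$\partial_sE(s,t)=\frac{\delta J}{\delta E(s,t)} \tag{3}$$

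that runs from $J=J^I$ at $s=s_I$ to $J=J^F$ at $s=s_F$. Its linearity measure is

$$R=\frac{\int_{s_I}^{s_F}\|\partial_sE\|_{L^2}\,ds}{\|E(s_F,\cdot)-E(s_I,\cdot)\|_{L^2}}. \tag{4}$$

The *amplitude* of a field is $\sup|E|$, and its *fluence* is $\int E^2dt$.

Let $n=\lfloor N/2\rfloor$, and list the eigenvalues $\rho_j$ and $O_j$ in decreasing order. For $a=1,\dots,n$ define

$$c_a=\tfrac12(\rho_a-\rho_{N+1-a})(O_a-O_{N+1-a})\ \text{ for }J_O,\qquad c_a=4\ \text{ for }J_W. \tag{5}$$

Then $c_1>0$ and $c_1\ge c_2\ge\dots\ge0$. Put $C=\sum_ac_a$, and set $c_2=0$ if $n=1$.

**Theorem 1.** For every controllable system and every objective above:

(a) There is a constant $K$ such that, for all sufficiently large $T$, some climb has $R\le1+K/T$. Along the ray that leaves its initial field in the direction of the initial gradient, $J$ increases monotonically until it is within $K/T$ of $J^{\max}$.

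(b) For every $r>1$ and all sufficiently large $T$, some climb has $R=r$.

The fields used for Theorem 1 may be strong. This can be avoided for dipoles of the type used in Refs. [6,9].

**Theorem 2.** Suppose that $\mu$ has zero diagonal in an eigenbasis of $H_0$, and let $b>0$. The climbs in Theorem 1(a) can be chosen so that all their fields have amplitude at most $b$. If $\varepsilon<c_2/C$, the climbs in Theorem 1(b) can be chosen so that all their fields have amplitude and fluence at most $b$.

Let $\mathfrak p$ be the space of traceless Hermitian matrices, with $\langle B,B'\rangle=\mathrm{Tr}(BB')$ and norm $|B|$. We write $Q\otimes Q$ for the operator $B\mapsto\langle Q,B\rangle Q$ on $\mathfrak p$. The Gram operator of a field is

$$M=\int_0^T\mu_E(t)\otimes\mu_E(t)\,dt,\qquad \mu_E(t)=U^\dagger(t)\mu U(t). \tag{6}$$

Its trace is $T|\mu|^2$. The *condition number* $\kappa$ of a climb is the largest value of $\mathrm{Tr}\,M/\lambda_{\min}(M)$ along it, which may be infinite.

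**Theorem 3.** Every climb satisfies $R\le K\sqrt\kappa$, where $K$ depends only on $N$, the objective and $\varepsilon$. Under the hypotheses of Theorem 2, including $\varepsilon<c_2/C$, there are a constant $K'>0$ and climbs with arbitrarily large $R$ that satisfy $R\ge K'\sqrt\kappa$.

Below, $K$ denotes a constant that may change from line to line.

## 3. Reduced description of a climb

### 3.1 Gram profiles

Define $X(U)\in\mathfrak p$ by $\frac{d}{dh}F(Ue^{ihB})|_{h=0}=\langle X(U),B\rangle$ for $B\in\mathfrak p$. First-order perturbation of Eq. (1) gives

$$\frac{\delta J}{\delta E(t)}=\langle X(U(T)),\mu_E(t)\rangle. \tag{7}$$

Take a reference field $E_*$ with propagator $U_*(t)$, and let $U_0=U_*(T)$. With $\tau=t/T$, set

$$m(\tau)=U_*^\dagger(t)\mu U_*(t),\qquad G_T(\tau)=m(\tau)\otimes m(\tau).$$

Consider fields of the form

$$E(s,t)=E_*(t)+T^{-1}\langle Y(\sigma,\tau),m(\tau)\rangle,\qquad\sigma=Ts, \tag{8}$$

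with $Y\in\mathfrak p$, and write $U(t)=U_*(t)V(\sigma,\tau)$. Then $\mu_E=V^\dagger mV$. Equations (1) and (3) therefore hold whenever

$$\begin{aligned}\partial_\tau V&=i\,G(\tau)[Y]\,V, & V(\sigma,0)&=1,\\ \partial_\sigma Y&=Z:=V\,X\big(U_0V(\sigma,1)\big)\,V^\dagger, & Y(0,\tau)&=Y^0,\end{aligned} \tag{9}$$

with $G=G_T$. No approximation has been made. We take $Y^0$ independent of $\tau$, and run the flow in both directions from $\sigma=0$.

System (9) makes sense for any *profile*, meaning a measurable family $G(\tau)$ of positive semidefinite operators on $\mathfrak p$ with trace $|\mu|^2$. Put $\|Y\|_G^2=\int_0^1\langle Y,G[Y]\rangle\,d\tau$. Then $J=F(U_0V(\sigma,1))$ satisfies $dJ/d\sigma=\|Z\|_G^2$. If $J$ crosses $J^I$ and $J^F$ at $\sigma_I$ and $\sigma_F$, define

$$R_G=\frac{\int_{\sigma_I}^{\sigma_F}\|Z\|_G\,d\sigma}{\|Y(\sigma_F)-Y(\sigma_I)\|_G}. \tag{10}$$

By Eq. (8), $R_{G_T}$ is exactly the ratio (4).

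We compare profiles in the weak distance

$$\eta(G,G')=\sup_\tau\Big\|\int_0^\tau(G-G')\,d\tau'\Big\|.$$

**Lemma 1.** Solutions of (9) exist for all $\sigma$, are unique, and depend continuously on $Y^0$.

(i) For bounded $\sigma$ and $Y^0$, the functions $V,Y,Z$ are Lipschitz in $\tau$, uniformly over profiles. Solutions for $G$ and $G'$ with the same $Y^0$ differ uniformly by $O(\eta)$.

(ii) Let $Y^0$ depend continuously on a parameter in a compact interval, and suppose that each solution for $G$ crosses $J^I$ and $J^F$. If $\eta(G,G')$ is small, the same holds for $G'$. The ratio $R_{G'}$ is then continuous in the parameter, and tends to $R_G$ as $\eta\to0$.

The proof is in Appendix A.

### 3.2 Profiles that a field can realize

For $g\in SU(N)$ let $G^g[B]=g^\dagger G[gBg^\dagger]g$. Let $\mu(t)=e^{iH_0t}\mu e^{-iH_0t}$, and let $G_0$ be the long-time average of $\mu(t)\otimes\mu(t)$. Define the compact convex sets

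$$\mathcal K_s=\mathrm{conv}\{(\mu\otimes\mu)^g:g\in SU(N)\},\qquad\mathcal K_w=\mathrm{conv}\{G_0^g:g\in SU(N)\}.$$

**Lemma 2.** Let $U_0\in SU(N)$, and let $G$ be a profile that is constant on each of finitely many intervals.

(i) If $G$ takes values in $\mathcal K_s$ or in $\mathcal K_w$, then for all large $T$ there is a reference field with $U_*(T)=U_0$ and $\eta(G_T,G)=O(T^{-1/2})$. In the case of $\mathcal K_w$, its amplitude can be kept below any given $b>0$.

(ii) If $G$ takes values in $\mathcal K_w$ and $b,\eta_0>0$, then for all large $T$ there is a reference field with $U_*(T)=U_0$ and $\eta(G_T,G)\le\eta_0$, whose amplitude and fluence are at most $b$.

The proof is in Appendix B. It now remains to find profiles for which (9) can be analyzed.

### 3.3 Quantum ensemble control landscape

Split the Hilbert space into two-dimensional blocks, with block $a$ spanned by eigenvectors $a$ and $N+1-a$ of $\rho$. One level is left over if $N$ is odd. Let $P_a^x,P_a^y,P_a^z$ be the Pauli matrices of block $a$, and put $S_a^j=P_a^j/2$.

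Choose $U_0$ so that $U_0^\dagger OU_0$ is diagonal, with $O_{N+1-j}$ in position $j$. This point minimizes $F$. Rotating the blocks gives

$$F\Big(U_0\prod_ae^{iu_aS_a^y}e^{iv_aS_a^x}\Big)=\bar J-\sum_ac_a\cos u_a\cos v_a, \tag{11}$$

where $\bar J$ is a constant and $J^{\max}=\bar J+C$, $J^{\min}=\bar J-C$. The gradient is $X(U)=i[\rho,U^\dagger OU]$.

### 3.4 Unitary transformation control landscape

Split the space into any $N/2$ orthogonal two-dimensional blocks. Put $S_a^j=P_a^j$ and $U_0=-W$. Then $F(U_0V)=-2N-2\,\mathrm{Re\,Tr}\,V$, so Eq. (11) holds again, with $c_a=4$. For $V$ a product of $SU(2)$ rotations of the blocks, $X(U_0V)=-i(V-V^\dagger)$.

From here on the two landscapes are treated together. Call block $a$ *active* if $c_a>0$, and restrict sums over $a$ to active blocks. Let

$$\mathfrak h=\mathrm{span}\{S_a^x,S_a^y,S_a^z\},\qquad\mathfrak a=\mathrm{span}\{S_a^y\},\qquad\nu=|S_a^j|^2,$$

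with $a$ active. The formulas for $X$ show that $X(U_0V)\in\mathfrak h$ for $V\in e^{i\mathfrak h}$, and that $X(U_0V)\in\mathfrak a$ for $V\in e^{i\mathfrak a}$. For $J_O$ we also have $\langle S_a^z,X\rangle=0$, because $S_a^z$ commutes with $\rho$. The thresholds are $\bar J\mp\ell C$, where $\ell=1-2\varepsilon$.

## 4. Straight shots and hairpin turns

### 4.1 An exactly solvable climb for any dipole

**Lemma 3.** There is $\gamma>0$ such that, for every choice of axes $j(a)\in\{x,y,z\}$, some $G\in\mathcal K_s$ satisfies

$$G[B]=\gamma\sum_a\langle S_a^{j(a)},B\rangle\,S_a^{j(a)}\qquad(B\in\mathfrak h).$$

*Proof.* Pair the $a$-th largest eigenvalue of $\mu$ with the $a$-th smallest, and let $d_a$ be half their difference. Then $d_1>0$. Distribute these pairs among all $n$ blocks by a permutation $\pi$, assigning arbitrary axes to inactive blocks. For every choice of signs, the matrix

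$$Q=Q_0+\sum_{a=1}^n\pm\,d_{\pi(a)}P_a^{j(a)}$$

has the spectrum of $\mu$. Here $Q_0$ equals the mean of the assigned pair on each block, and the remaining eigenvalue on any leftover level. Hence $Q\otimes Q\in\mathcal K_s$, and $Q_0\perp\mathfrak h$. Averaging $Q\otimes Q$ over independent signs removes the cross terms. Averaging over $\pi$ equalizes the coefficients. ∎

Fix $\delta\in(0,1)$. Put $t_*=\min_ac_a/(1+\delta)$, with the minimum over active blocks, and $t_a=t_*/c_a$. For block $a$, divide $[0,1]$ into three consecutive intervals:

| Interval | Length | Axis |
|---|---|---|
| first | $1-(1+\delta)t_a$ | $z$ |
| second | $\delta t_a$ | $x$ |
| third | $t_a$ | $y$ |

Lemma 3 gives a piecewise constant profile $G$ that follows all these schedules at once. For $J_W$ the first interval is empty. For $v_0\in[0,\pi/2)$, start from

$$Y^0=\frac1{\gamma\nu}\sum_a\frac1{t_a}\Big(\frac\pi2S_a^y+\frac{v_0}\delta S_a^x\Big).$$

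We claim that $Y$ stays in $\mathfrak h$, and that its inner products with the scheduled generator $S_a^{j(a)}$ on the three intervals are

$$0,\qquad\frac{v}{\gamma\delta t_a},\qquad\frac{u}{\gamma t_a}, \tag{12}$$

where $u(\sigma)$ and $v(\sigma)$ are the same for all blocks.

Indeed, (12) gives $V(\sigma,1)=\prod_ae^{iuS_a^y}e^{ivS_a^x}$, and $Z\in\mathfrak h$. Within each interval, block $a$ rotates about the scheduled axis, so the component of $Z$ along that axis is independent of $\tau$. On the three intervals these components are

$$\langle S_a^z,X\rangle=0,\qquad\langle S_a^x,X\rangle=c_a\cos u\sin v,\qquad\langle e^{-ivS_a^x}S_a^ye^{ivS_a^x},X\rangle=c_a\sin u\cos v.$$

The last two are the derivatives of Eq. (11) with respect to $v_a$ and $u_a$. Since $c_at_a=t_*$ for every block, the form (12) is preserved provided that

$$\dot u=\sin u\cos v,\qquad\dot v=\delta\cos u\sin v,\qquad u(0)=\pi/2,\quad v(0)=v_0, \tag{13}$$

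where the dot differentiates with respect to $\gamma t_*\sigma$. Uniqueness in Lemma 1 proves the claim. Along this solution,

$$J=\bar J-C\cos u\cos v,\qquad\|dY\|_G^2=\frac{C}{\gamma t_*}\Big(du^2+\frac{dv^2}\delta\Big),$$

and the same quadratic form applies to finite differences of $Y$. Thus $R_G$ is the ratio of length to chord for the plane curve $(u,v/\sqrt\delta)$.

Equation (13) has the first integral

$$\sin v=\sin v_0\,(\sin u)^\delta. \tag{14}$$

Hence $0\le v\le v_0$, the angle $u$ increases from $0$ to $\pi$, and $v\to0$ at both ends. So $J$ runs from $J^{\min}$ to $J^{\max}$ and crosses both thresholds.

The solution also has the symmetry $u(-\sigma)=\pi-u(\sigma)$, $v(-\sigma)=v(\sigma)$. Therefore $\sigma_I=-\sigma_F$, and **$v$ takes the same value at the two thresholds**. The chord of the plane curve is consequently less than $\pi$. At either threshold $|\cos u\cos v|=\ell$, so $v\le\arccos\ell$ there. Between the thresholds $v$ passes through $v_0$. It follows that

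$$R_G=1\quad\text{if }v_0=0,\qquad\qquad R_G\ge\frac{2(v_0-\arccos\ell)}{\pi\sqrt\delta}\quad\text{if }v_0>\arccos\ell. \tag{15}$$

The second case is a hairpin. The angle $v$ is costly to change, because it is controlled only during a short interval. It nevertheless moves outward during the lower half of the climb and returns during the upper half.

*Proof of Theorem 1(b).* Fix $v_1\in(\arccos\ell,\pi/2)$. Choose $\delta$ so small that the bound (15) at $v_0=v_1$ exceeds $r$. Realize $G$ by Lemma 2(i). By Lemma 1(ii), for all large $T$ the ratio $R_{G_T}$ is continuous in $v_0\in[0,v_1]$, is below $r$ at $v_0=0$, and is above $r$ at $v_0=v_1$. It therefore equals $r$ for some $v_0$. ∎

### 4.2 Straight shots

For $v_0=0$, the solution above has two properties:

* $Z(\sigma,\tau)=\sin u(\sigma)\,Z_*$, where $Z_*=\nu^{-1}\sum_ac_aS_a^y$.
* Adding a multiple of $Z_*$ to $Y$ advances the common angle $u$ linearly, with $J=\bar J-C\cos u$.

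*Proof of Theorem 1(a).* Realize $G$ with $\eta=O(T^{-1/2})$. Between the thresholds $\sin u$ is bounded away from zero. Also $\|Z_*\|_{G_T}\to\|Z_*\|_G>0$. By Lemma 1(i), the true velocity is $\sin u\,Z_*+O(\eta)$. It thus makes an angle $O(\eta)$ with the fixed direction $Z_*$, in the inner product defined by $G_T$. The projection of the chord on this direction is then at least $1-O(\eta^2)$ times the path length. Hence $R\le1+O(1/T)$.

Next consider the ray $Y(\sigma_I)+hZ(\sigma_I)$, $h\ge0$, where $\sigma_I$ is the true crossing time. Compare it with the ray formed from the solution for $G$ at the same $\sigma_I$. On the latter the angle is $u_I+\omega h$, with $\omega$ bounded above and away from zero, and

$$\frac{dJ}{dh}=C\omega\sin(u_I+\omega h).$$

On the true ray, $dJ/dh$ is the $G_T$ inner product of the current $Z$ with $Z(\sigma_I)$. By Eqs. (A1) and (A2), the propagators and derivatives on the two rays differ by $O(\eta)$ for bounded $h$. The true derivative is therefore positive until $u_I+\omega h=\pi-K\eta$. At that point $U(T)$ is within $O(\eta)$ of a maximizer of the smooth function $F$. Hence $J\ge J^{\max}-O(\eta^2)$. ∎

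### 4.3 Weak fields

Now let $\mu$ have zero diagonal in an eigenbasis of $H_0$. Let $e_a$ be the coordinate vectors indexed by the active blocks.

**Lemma 4.** Let

$$\Gamma=\mathrm{diag}(w_a)+w\,(e_1+e_2)(e_1+e_2)^{\mathsf T}+2\delta I,$$

with nonnegative coefficients, not all zero, and with $w=0$ if $c_2=0$. There are $G\in\mathcal K_w$ and $k>0$ such that

$$G[B]=k\sum_{a,a'}\Gamma_{aa'}\langle S_{a'}^y,B\rangle\,S_a^y\quad(B\in\mathfrak a),\qquad G\ge2k\nu\delta\quad\text{on }\mathfrak p.$$

The number $k$ is bounded away from zero when the coefficients are bounded.

*Proof.* Complete the eigenvectors $|a\pm\rangle$ of the $P_a^y$ to an orthonormal basis. Let $\mathfrak t\supset\mathfrak a$ be the diagonal matrices of $\mathfrak p$ in this basis. For two basis vectors put $D_{jl}=|j\rangle\langle j|-|l\rangle\langle l|$.

Choose levels $p\ne q$ of $H_0$ with $\mu_{pq}\ne0$. Let $g$ send $(|j\rangle+|l\rangle)/\sqrt2$ to $|p\rangle$, send $(|j\rangle-|l\rangle)/\sqrt2$ to $e^{i\chi}|q\rangle$, and send the other basis vectors to the other levels of $H_0$. A global phase makes $\det g=1$.

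If $B\in\mathfrak t$ is orthogonal to $D_{jl}$, then $gBg^\dagger$ is diagonal in the eigenbasis of $H_0$. It is therefore orthogonal to every $\mu(t)$, and $G_0^g[B]=0$. On the other hand, $gD_{jl}g^\dagger=e^{-i\chi}|p\rangle\langle q|+\mathrm{h.c.}$ For suitable $\chi$, its overlap with $\mu(t)$ is a nonzero trigonometric polynomial, which has positive mean square. Thus the quadratic form of $G_0^g$ on $\mathfrak t$ is $\gamma'\langle D_{jl},B\rangle^2$, with $\gamma'>0$ independent of $j,l$.

Average $G_0^g$ over conjugation by the diagonal unitaries. The result $G_{jl}$ lies in $\mathcal K_w$ and has the same quadratic form on $\mathfrak t$. It commutes with these conjugations, so it preserves their fixed space $\mathfrak t$. Hence

$$G_{jl}[B]=\gamma'\langle D_{jl},B\rangle D_{jl}\qquad(B\in\mathfrak t).$$

Up to fixed positive factors, the three terms of $\Gamma$ now arise as follows.

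* $G_{a+,a-}$ gives $e_ae_a^{\mathsf T}$, since $D_{a+,a-}=P_a^y$.
* $G_{1+,2-}+G_{2+,1-}$ gives $(e_1+e_2)(e_1+e_2)^{\mathsf T}$. Indeed, $D_{1+,2-}$ and $D_{2+,1-}$ have equal inner products with every $B\in\mathfrak a$, and their sum is $P_1^y+P_2^y$.
* The Haar average of $G_0^g$ is a positive multiple of the identity on $\mathfrak p$, by Schur's lemma. The identity corresponds to $\Gamma=\nu^{-1}I$.

Take the corresponding nonnegative combination, and let $k$ normalize it to a convex combination. ∎

Use this $G$ as a constant profile, with $\Gamma$ invertible and $Y^0\in\mathfrak a$. Then $Y$ remains in $\mathfrak a$ and is independent of $\tau$. We have $Z=X$ and $V=\exp(i\tau\sum_a\varphi_aS_a^y)$, where $\varphi_a=k\sum_{a'}\Gamma_{aa'}\langle S_{a'}^y,Y\rangle$. After rescaling $\sigma$ by $k$, system (9) becomes

$$\dot\varphi=\Gamma\nabla J,\qquad J=\bar J-\sum_ac_a\cos\varphi_a, \tag{16}$$

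and $\|dY\|_G^2=k^{-1}\,d\varphi^{\mathsf T}\Gamma^{-1}d\varphi$. Any initial value of $\varphi$ can be prescribed through $Y^0$.

*Proof of Theorem 2.* First take $\Gamma=\mathrm{diag}(1/c_a)$ and $\varphi_a(0)=\pi/2$. All the angles then coincide, and both properties used in Section 4.2 hold. That argument and Lemma 2(i) give the first assertion. The term added to $E_*$ in Eq. (8) has amplitude and fluence $O(1/T)$, so it does not affect the bounds on the field.

For the second assertion, let $\delta$ be small and take

$$w=\frac1{c_1+c_2}-\delta,\qquad w_1=w_2=0,\qquad w_a=\frac1{c_a}-2\delta\quad(a\ge3).$$

Write $\varphi_1=u+v$ and $\varphi_2=u-v$. Then (16) is the gradient flow of $J$ in the flat metric

$$(c_1+c_2)\,du^2+\frac{dv^2}\delta+\sum_{a\ge3}c_a\,d\varphi_a^2. \tag{17}$$

For $|v|<\pi/2$, define smooth functions $A>0$ and $\alpha$ by $Ae^{i\alpha}=c_1e^{iv}+c_2e^{-iv}$, with $\alpha(0)=0$. Then $A^2=c_1^2+c_2^2+2c_1c_2\cos2v$. So $A$ is even, and on $(0,\pi/2)$ it decreases from $c_1+c_2$ to $c_1-c_2$, with $A'<0$. With $\theta=u+\alpha(v)$,

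$$J=\bar J-A\cos\theta-\sum_{a\ge3}c_a\cos\varphi_a,$$

$$\dot\theta=\frac{A\sin\theta}{c_1+c_2}+\alpha'\dot v,\qquad\dot v=\delta\,(-A'\cos\theta+A\alpha'\sin\theta),\qquad\dot\varphi_a=\sin\varphi_a\quad(a\ge3). \tag{18}$$

Since $\varepsilon<c_2/C$, there is $v_\varepsilon\in(0,\pi/2)$ with $A(v_\varepsilon)=c_1+c_2-2\varepsilon C$. The thresholds are then

$$\bar J\mp\Big(A(v_\varepsilon)+\sum_{a\ge3}c_a\Big).$$

Fix $v_\varepsilon<v_1<v_2<\pi/2$. Start from $\theta=\varphi_a=\pi/2$ $(a\ge3)$ and $v=v_0\in[0,v_1]$. We analyze (18) by a fast–slow argument of Tikhonov type [16], with all constants independent of $\delta$ and $v_0$.

*Fast variables.* While $|v|\le v_2$, we have $\dot v=O(\delta)$ and $A$ is bounded below. On $|\theta-\pi|\le\pi/2$, Eq. (18) then gives

$$\frac{d}{d\sigma}|\theta-\pi|\le-\beta|\theta-\pi|+K\delta$$

for some $\beta\in(0,1)$. For small $\delta$ this interval is forward invariant. Hence, for $\sigma\ge0$, the angles $\theta$ and $\varphi_a$ $(a\ge3)$ equal $\pi+O(e^{-\beta\sigma}+\delta)$. The same argument in reverse time shows that they are $O(e^{-\beta|\sigma|}+\delta)$ for $\sigma\le0$.

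*Slow variable.* In both time directions it follows that

$$\frac{dv}{d|\sigma|}=\delta\big[A'(v)+O(e^{-\beta|\sigma|}+\delta)\big].$$

Let $\xi$ solve $\xi'=A'(\xi)$ with $\xi(0)=v_0$. It is nonincreasing and tends to $0$. Choose $\zeta$ so that $\xi(\zeta)<v_\varepsilon$ when $v_0=v_1$, and hence for all $v_0\le v_1$. Gronwall's inequality gives, for $|\sigma|\le\zeta/\delta$,

$$v=\xi(\delta|\sigma|)+O(\delta),\qquad|J-\bar J|=A(v)+\sum_{a\ge3}c_a+O(e^{-\beta|\sigma|}+\delta). \tag{19}$$

In particular, the condition $|v|\le v_2$ persists. For small $\delta$, every solution of the family therefore crosses both thresholds within this time range.

*The case $v_0=v_1$.* We always have $|J-\bar J|\le A(v)+\sum_{a\ge3}c_a$, so $|v|\le v_\varepsilon$ at each crossing. Since $\dot v=O(\delta)$, the crossing times have size at least a constant times $1/\delta$. Equation (19) then gives $A(v)=A(v_\varepsilon)+O(\delta)$. Here $v>0$, because $\xi$ stays positive on $[0,\zeta]$. Thus $v=v_\varepsilon+O(\delta)$ at both ends. The chord in the metric (17) is therefore $O(1)$, while the length is at least $2(v_1-v_\varepsilon)/\sqrt\delta$. Consequently

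$$R_G\ge K_1/\sqrt\delta,\qquad K_1>0. \tag{20}$$

*The case $v_0=0$.* As $\delta\to0$, the solution converges on bounded time intervals to the straight one, with $v=0$ and $u=\varphi_a$. That solution crosses the thresholds transversally in finite time. The coordinate $v/\sqrt\delta$ has speed $O(\sqrt\delta)$. Hence $R_G\to1$.

Given $r>1$, fix $\delta$ so that $R_G<r$ at $v_0=0$ and $R_G>r$ at $v_0=v_1$. Lemma 2(ii), Lemma 1(ii) and the intermediate value theorem complete the proof. ∎

## 5. Conditioning and landscape structure

*Proof of Theorem 3.* For the upper bound we use the standard argument of Łojasiewicz and Kurdyka [17,18]. Let

$$q(y)=\min\{|X(U)|:F(U)=y\}.$$

The function $F$ is real analytic on a compact group, so it has finitely many critical values. The Łojasiewicz gradient inequality and compactness give, near each critical value $y_0$, a bound $q(y)\ge\mathrm{const}\,|y-y_0|^\vartheta$ with $\vartheta<1$. Away from these values, $q$ is bounded below. Hence

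$$\Lambda=\int_{J^I}^{J^F}\frac{dy}{q(y)}<\infty.$$

By Eq. (7), along a climb

$$\frac{dJ}{ds}=\|\partial_sE\|_{L^2}^2=\langle X,M[X]\rangle\ge\frac{T|\mu|^2}\kappa\,q(J)^2.$$

The path length $\int dJ/\|\partial_sE\|_{L^2}$ is thus at most $\Lambda\sqrt\kappa/(\sqrt T|\mu|)$.

At every field, the gradient has norm at most $\sqrt T|\mu|\max|X|$. The chord is therefore at least $(J^F-J^I)/(\sqrt T|\mu|\max|X|)$. Dividing,

$$R\le\frac{\Lambda\max|X|}{J^F-J^I}\,\sqrt\kappa. \tag{21}$$

For sharpness, take the weak-field hairpin with $v_0=v_1$. Along the true climb, Eq. (A1) gives

$$\frac MT=\int_0^1G_T(\tau)^{V(\sigma,\tau)}\,d\tau=\int_0^1G^{V(\sigma,\tau)}\,d\tau+O(\eta).$$

By Lemma 4, the last integral is at least $2k\nu\delta$, with $k$ bounded below as $\delta\to0$. For each small $\delta$, choose $\eta$ small enough that $M/T\ge k\nu\delta$ and, by Eq. (20), $R\ge K_1/(2\sqrt\delta)$. Then $\kappa\le K/\delta$, so $R\ge K'\sqrt\kappa$. Letting $\delta\to0$ makes $R$ arbitrarily large. ∎

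## 6. Illustrations

The eight-level and four-level systems of Ref. [6] have dipoles with zero diagonal and nonzero off-diagonal entries. They are controllable, for the following reason. A transition whose frequency is not repeated can be isolated by commutators with $H_0$, and it supplies $\mathfrak{su}(2)$ on its two levels. Such transitions connect all the levels in both systems:

* eight levels: $(1,2),(2,3),(1,5),(4,5),(2,6),(1,7),(1,8)$;
* four levels: $(1,2),(2,3),(1,4)$.

Theorem 1 and the first assertion of Theorem 2 therefore apply to all their landscapes. For the unitary target, reachability requires $T\in(\pi/5)\mathbb N$. In the notation of Ref. [6], Eq. (5) gives the following values.

| Landscape | $(c_a)$, up to a factor | $c_2/C$ |
|---|---|---|
| $\rho_2,O_1$ | $(5,4,0,0)$ | $4/9$ |
| $\rho_2,O_2$ | $(5,4,4,4)$ | $4/17$ |
| $\rho_3,O_3$ | $(49,25,9,1)$ | $25/84$ |
| $W$ | $(1,1)$ | $1/2$ |

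Every entry in the last column exceeds $\varepsilon=0.01$. For each of these objectives, any prescribed $R>1$ is thus attained at long times by fields of arbitrarily small amplitude and fluence.

For an explicit size of the effect, put $\varepsilon=0.01$, $v_0=1.5$ and $\delta=0.01$ in Eq. (15). Since $\arccos0.98<0.21$, this gives $R_G>8$, for every system and objective covered by Theorem 1.

## 7. Conclusions

For long control times, the values of $R$ fill the interval $(1,\infty)$ on both classes of landscapes. There is no lower bound above 1, even for fully nondegenerate ensembles and unitary targets, and straight shots to any prescribed accuracy exist. There is also no upper bound. The two classes are therefore not distinguished by the values of $R$ that they allow.

Saddles of $F$ are not needed for large $R$, since Theorem 1(b) includes state-to-state transitions, for which $F$ has none. Poor conditioning of the dipole Gram operator is needed, and Theorem 3 gives the sharp order of its effect.

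These results concern the climbs that exist for sufficiently large $T$. They do not give the distribution of $R$ for random fields at the value $T=10$ used in Ref. [6], and they are consistent with the small values found there. We have not treated unitary targets in odd dimension. Whether $R$ is unbounded at a fixed $T$, or for weak fields when $c_2=0$, is also not settled here.

## Appendix A. Continuity with respect to the profile

Let $\Phi(\tau)$ be a family of linear maps, with bounded norm and bounded Lipschitz constant, acting on operators on $\mathfrak p$. Integration by parts gives

$$\Big|\int_0^\tau\Phi(\tau')\big(G(\tau')-G'(\tau')\big)\,d\tau'\Big|\le K\,\eta(G,G'). \tag{A1}$$

Let $V$ and $V'$ solve the first equation of (9) with data $(G,Y)$ and $(G',Y')$. Then

$$\partial_\tau(V^\dagger V')=iV^\dagger\big(G'[Y'-Y]+(G'-G)[Y]\big)V'.$$

If $Y,Y'$ are bounded and $Y$ is Lipschitz in $\tau$, Eq. (A1) yields

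$$\sup_\tau|V-V'|\le K\big(\sup_\tau|Y-Y'|+\eta\big). \tag{A2}$$

When $G=G'$, this holds for all continuous $Y,Y'$, with $K=|\mu|^2$. Since $X$ is smooth on a compact group, the map $Y\mapsto Z$ is bounded and globally Lipschitz on $C([0,1],\mathfrak p)$. Existence, uniqueness and continuous dependence follow.

For bounded $\sigma$ and $Y^0$, the function $Y$ is bounded. Hence $V$ is uniformly Lipschitz in $\tau$, and so are $Z$ and $Y=Y^0+\int_0^\sigma Z$. By Eq. (A2),

$$\sup_\tau|\partial_\sigma(Y-Y')|\le K\big(\sup_\tau|Y-Y'|+\eta\big).$$

Gronwall's inequality proves Lemma 1(i).

For (ii), suppose that $\|Z\|_G=0$ at some $\sigma_0$. Then $G[Z]=0$ almost everywhere, and $Y(\sigma_0)+(\sigma-\sigma_0)Z(\sigma_0)$ solves (9) with $V$ independent of $\sigma$. By uniqueness, $J$ is constant. Thus $dJ/d\sigma>0$ everywhere on any solution that crosses the thresholds.

By compactness of the parameter interval, there is one bounded range of $\sigma$ in which all the solutions for $G$ pass beyond both thresholds by a fixed margin. By (i), the solutions for $G'$ also cross when $\eta$ is small. The crossings are transversal, so the crossing times depend continuously on the parameter and converge as $\eta\to0$.

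By (i) and Eq. (A1), the numerator and denominator of Eq. (10) are likewise continuous and convergent. The denominator is nonzero. Otherwise $G[Y]$ would agree at the two ends, and then so would $V$ and $J$. ∎

## Appendix B. Construction of the reference field

### B.1 Steering with small amplitude and fluence

We first show the following. *For each $b>0$ there is $T_0\ge1$ such that every element of $SU(N)$ is reached at time exactly $T_0$ by a piecewise constant field of amplitude and fluence at most $b$.* Without the fluence bound, this is a theorem of Jurdjevic and Sussmann [19].

Let $\mathcal A_b$ be the set of interaction-picture propagators $e^{iH_0t}U(t)$, $t\ge0$, of piecewise constant fields with amplitude and fluence at most $b$. Such a propagator stays constant once the field is switched off. Also, $e^{iH_0t}$ returns arbitrarily close to the identity at arbitrarily late times. By waiting for these returns, we can concatenate fields and approximate the product of their propagators. The fluences add, and the amplitude is the larger of the two. Hence $\mathcal S=\bigcap_{b>0}\overline{\mathcal A_b}$ is a closed subsemigroup of a compact group, and so is a closed subgroup.

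Concatenate $l$ copies of a pulse of height $h/l$ supported on $[t,t+d]$. The amplitude $|h|/l$ and the fluence $h^2d/l$ tend to zero as $l\to\infty$. The product of the propagators tends to $\exp\big(ih\int_t^{t+d}\mu(t')\,dt'\big)$. The Lie algebra of $\mathcal S$ therefore contains every $i\mu(t)$ with $t\ge0$, and hence every $\mathrm{ad}_{iH_0}^{\,j}(i\mu)$.

These elements generate a subalgebra that is invariant under brackets with $iH_0$ and $i\mu$. It is a nonzero ideal of the simple algebra $\mathfrak{su}(N)$, so it is all of $\mathfrak{su}(N)$. Thus every $\mathcal A_b$ is dense in $SU(N)$.

We now use the strong accessibility theorem [20]. For an analytic control-affine system with controls in $[-b,b]$, it states that if the ideal generated by the control vector field has full rank, then the set reached at any fixed positive time has nonempty interior. Let $\Omega$ be that interior at time 1.

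By density, the open sets $g\Omega$ with $g\in\mathcal A_b$ cover $SU(N)$, and finitely many suffice. Choose $t_0$ after all the corresponding fields have ended. A field of duration 1, followed by one of these fields run for time $t_0$, produces any prescribed element of $e^{-iH_0t_0}g\Omega$. So every element is reached at $T_0=t_0+1$, with fluence at most $b+b^2$. Decreasing $b$ proves the claim. By right invariance, any propagator can be steered to any other in the same way.

### B.2 Proof of Lemma 2

By Carathéodory's theorem, each value of $G$ is a finite convex combination of operators $(\mu\otimes\mu)^g$, or of operators $G_0^g$. Divide each interval of constancy into $L$ equal cells. Divide each cell into pieces whose lengths are proportional to the positive weights in this combination. There are $O(L)$ pieces, and each lasts at least $2T_0$ in real time if $T\ge KLT_0$.

On a piece labelled by $g$, spend the first $T_0$ steering $U_*$ to $g$. For the rest of the piece, hold the field constant.

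* For $\mathcal K_s$, hold $E_*=L$. With $H=H_0-L\mu$ we have $\mu=(H_0-H)/L$, so $|e^{iHt}\mu e^{-iHt}-\mu|\le2|H_0|/L$ for all $t$. Hence $G_T=(\mu\otimes\mu)^g+O(1/L)$ throughout the hold.
* For $\mathcal K_w$, hold $E_*=0$. The integral of the trigonometric polynomial $(\mu(t)\otimes\mu(t))^g$ over a real time $d$ is $d\,G_0^g+O(1)$.

Use the final $T_0$ of $[0,T]$ to steer to $U_0$. Steering occupies a fraction $O(LT_0/T)$ of the total time, and an incomplete cell contributes $O(1/L)$ to $\eta$. Therefore

$$\eta(G_T,G)\le K\Big(\frac1L+\frac{LT_0}T\Big),$$

with $K$ independent of $L$, $b$ and $T$. In the case of $\mathcal K_w$, the amplitude is at most $b$ and the fluence is at most $KLb$.

Taking $L=\lceil\sqrt T\rceil$ proves (i). For (ii), first fix $L$ with $K/L\le\eta_0/2$. Then reduce the steering bound $b$ until the total amplitude and fluence meet the requirement, and finally take $T$ large. ∎
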